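# A short construction of Lyapunov functions for weakly confined kinetic Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin recently constructed Foster–Lyapunov weights for the kinetic Fokker–Planck equation with potential $\langle x\rangle^\alpha/\alpha$, $0<\alpha\le1$, and friction $\langle v\rangle^{\beta-2}v$, $\beta>0$. His proof uses five constructions, each with a velocity cut-off and a zone-by-zone analysis. We give a short, self-contained proof of the whole theorem, with the same exponents. Our weight is built from a smoothed minimum of the energy and one other function. By concavity, the gluing produces no error term to estimate.

## 1. Introduction

Let $d\ge1$, $0<\alpha\le1$ and $\beta>0$. For $x,v\in\mathbb R^d$ put
$$
\langle x\rangle=\sqrt{1+|x|^2},\qquad V=\frac{\langle x\rangle^\alpha}{\alpha},\qquad E=V+\frac{|v|^2}{2},\qquad b=\langle v\rangle^{\beta-2}.
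$$
We consider the equation
$$
\partial_tf=-v\cdot\nabla_xf+\nabla V\cdot\nabla_vf+\nabla_v\cdot(\nabla_vf+bvf). \tag{1}
$$
Its dual operator, denoted $\mathcal L^\star$ in [2], is
$$
L=v\cdot\nabla_x-\nabla V\cdot\nabla_v+A,\qquad A=\Delta_v-b\,v\cdot\nabla_v .
$$

**Theorem 1.** *There are an explicit smooth function $H$, with $E/2\le H\le E+C$, and a number $\kappa_0>0$ with the following property. For $0<\theta\le\min(1,\beta/2)$ and $0<\kappa\le\kappa_0$, the positive coercive weight $m=\exp(\kappa H^\theta)$ satisfies*
$$
Lm\le C\,\mathbf 1_{\mathcal K}-c\,\frac{m}{(\ln(e+m))^{\sigma}},\qquad 
\sigma=\frac1\theta\Big(1-\theta+\frac{2(1-\alpha)}{\alpha}\Big), \tag{2}
$$
*where $\mathcal K\subset\mathbb R^{2d}$ is compact and $c,C>0$ are computable constants.*

This contains the three assertions of Bouin's main theorem [2, Theorem 1.1]:

| Range | Choice of $\theta$ | $\sigma$ |
|---|---|---|
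| $\alpha=1$, $\beta>0$ | any $0<\theta\le\min(1,\beta/2)$ | $\frac{1-\theta}{\theta}$ |
| $\alpha<1$, $\beta\ge2$ | $1$ | $\frac{2(1-\alpha)}{\alpha}$ |
| $\alpha<1$, $\beta<2$ | $\beta/2$ | $\frac2\beta\big(1-\frac\beta2+\frac{2(1-\alpha)}{\alpha}\big)$ |

As in [2], an explicit weight is a closed formula that may involve a solution $\chi$ of the cell problem $A\chi=-v$.

### Previous results

For $\beta=2$ the steady state is proportional to $e^{-E}$, and Cao [4] proved stretched exponential convergence when $\alpha<1$. See [6] for earlier subgeometric results. For general friction, Cao [5] treated $\alpha\ge1$, $\beta\ge2$, and Bouin and Ziviani [3] treated $\alpha>1$, $\beta>0$.

The full range $\alpha\le1$, $\beta>0$ is due to Bouin [2], whose proof is the only one we know. It treats five regimes separately: $\alpha=1$ with $\beta\le1$ or $\beta>1$, and $\alpha<1$ with $\beta>2$, $\beta<2$ or $\beta=2$. Each uses a velocity cut-off whose radius is constant, or depends on $x$, or depends on $E$. Much of the work goes into the errors created by these cut-offs. The proof also uses $\beta$-dependent growth estimates for $\chi$ and $D\chi$, and the lower bound $D\chi\ge c\langle v\rangle^{2-\beta}I$.

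### What is new

Our contribution is the proof. The energy $E$ is a supersolution for large velocities. Bouin's corrected potential $V+\nabla V\cdot\chi$ is a supersolution for moderate velocities and large $x$. We add to the latter a small multiple of a *high* power of $\langle v\rangle$, and take for $H$ a smoothed version of
$$
\min\Big(E+N,\ \ V+\nabla V\cdot\chi+\varepsilon\langle x\rangle^{2\alpha-2}\langle v\rangle^{k}\Big). \tag{3}
$$
The high power acts as a barrier. It forces the minimum to switch to the energy while $|v|$ is still at most a small power of $\langle x\rangle$. This has three consequences.

* There is no transition zone to estimate.
* The only estimate needed on the corrector is $0<D\chi\le C\langle v\rangle^2I$. We prove it by one comparison argument.
* A single computation replaces four of the five regimes. In the fifth ($\alpha=1$, $\beta\le1$), the second entry of (3) is replaced by an elementary function, which is checked in a few lines.

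The corrected potential, and the idea of reading the radial cell problem in dimension $d+2$, come from [2]. That a minimum of supersolutions is a supersolution is classical. Related ways of patching local Lyapunov functions appear in [1, 8]. The cross term $\nabla V\cdot v$ of Section 5 is of a standard type [11], and a truncated version of it is used in the same regime in [2].

### Notation and elementary formulas

The positive constants $c,C$ may change from line to line. A statement holds *far out in $S$* if it holds at all points of $S$ outside some compact subset of $\mathbb R^{2d}$.

Put $\tau=\langle x\rangle^{2\alpha-2}\le1$. Direct differentiation gives
$$
|\nabla V|^2=\tau\,\frac{|x|^2}{\langle x\rangle^2},\qquad \|D^2V\|\le\tau\langle x\rangle^{-\alpha},\qquad |\nabla\tau|\le\frac{2\tau}{\langle x\rangle}, \tag{4}
$$
$$
LE=d-b|v|^2,\qquad 
L\langle v\rangle^s=s\langle v\rangle^{s-2}\Big(d+(s-2)\frac{|v|^2}{\langle v\rangle^2}-\nabla V\cdot v-b|v|^2\Big). \tag{5}
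$$
We also use the chain rule $L\varphi(U)=\varphi'(U)LU+\varphi''(U)|\nabla_vU|^2$.

## 2. Reduction to a local estimate

Call a smooth function $U$ *dissipative on $S$* if, for some $c>0$,
$$
LU\le-c\big(\tau+b|\nabla_vU|^2\big)\qquad\text{far out in }S. \tag{6}
$$
Let $\rho=(4d+2)^{1/\beta}$. For $|v|\ge\rho$ we have $b|v|^2\ge\frac12\langle v\rangle^\beta\ge 2d+1$, so that $LE\le-\frac12(1+b|v|^2)$. Thus $E$ is dissipative on $\{|v|\ge\rho\}$.

**Lemma 2.** *Suppose that a smooth function $F$ and a number $N\ge0$ satisfy:*

1. *$F\le E+N$ whenever $|v|\le\rho$;*
2. *$F\ge E/2$ far out in $\Omega:=\{F\le E+N+1\}$;*
3. *$F$ is dissipative on $\Omega$.*

*Fix a smooth, concave, nondecreasing function $\varphi$ such that $\varphi(s)=s$ for $s\le N$ and $\varphi$ is constant on $[N+1,\infty)$. Then, for a large constant $C_0$, the conclusion of Theorem 1 holds with*
$$
H=E+\varphi(F-E)+C_0 .
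$$

*Proof.* Since $\min(s,0)\le\varphi(s)\le N+1$, we have
$$
\min(E,F)\le H-C_0\le E+N+1.
$$
By condition 2, $\min(E,F)\ge E/2$ outside a compact set. We can therefore choose $C_0$ so that $H\ge E/2$ everywhere.

Let $\mu=\varphi'(F-E)\in[0,1]$. Since $\varphi''\le0$ and $|\cdot|^2$ is convex,
$$
LH\le\mu\,LF+(1-\mu)\,LE,\qquad 
|\nabla_vH|^2\le\mu|\nabla_vF|^2+(1-\mu)|\nabla_vE|^2 .
$$
Where $\mu>0$ we are in $\Omega$, on which $F$ is dissipative. Where $\mu<1$ we have $F>E+N$, so by condition 1 we are in $\{|v|>\rho\}$, on which $E$ is dissipative. Hence there are $c_0>0$ and a compact set $\mathcal K$ such that
$$
LH\le-c_0\big(\tau+b|\nabla_vH|^2\big)\qquad\text{outside }\mathcal K .
$$

From $H\ge E/2\ge\langle v\rangle^2/4$ and $\theta\le\min(1,\beta/2)$ we get $H^{\theta-1}\le4\langle v\rangle^{2\theta-2}\le4b$. Take $\kappa\le\kappa_0:=c_0/4$. The chain rule and $\theta\le1$ give, outside $\mathcal K$,
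$$
Lm\le\kappa\theta H^{\theta-1}m\,\big(LH+\kappa H^{\theta-1}|\nabla_vH|^2\big)\le-c_0\kappa\theta\,H^{\theta-1}\tau\,m .
$$
With $p=2(1-\alpha)/\alpha$ we have $\tau=(\alpha V)^{-p}\ge(2H)^{-p}$. Therefore
$$
H^{\theta-1}\tau\ge2^{-p}H^{-\theta\sigma}\ge2^{-p}\kappa^\sigma(\ln(e+m))^{-\sigma}.
$$
This proves (2) outside $\mathcal K$, with $c=2^{-p}c_0\theta\kappa^{1+\sigma}$. On $\mathcal K$ all terms are bounded. ∎

It remains to find $F$.

## 3. The corrector

**Lemma 3.** *There is a smooth map $\chi:\mathbb R^d\to\mathbb R^d$ such that $A\chi=-v$, the matrix $D\chi(v)$ is symmetric and positive definite for every $v$, and*
$$
\|D\chi\|\le C\langle v\rangle^2,\qquad|\chi|\le C\langle v\rangle^3 .
$$

*Proof.* We first construct the radial derivative $w$ of $\chi$, because its equation obeys the maximum principle. Regard $b=\langle r\rangle^{\beta-2}$ as a function of a radius $r$, and set
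$$
q=3b+rb'=b\Big(3+(\beta-2)\frac{r^2}{1+r^2}\Big)\ge b>0 .
$$
For $y\in\mathbb R^{d+2}$ and $r=|y|$, consider the operator $\mathcal P=-\Delta_y+b\,y\cdot\nabla_y+q$. Its coefficients are smooth, and on radial functions
$$
\mathcal Pu=-u''-\Big(\frac{d+1}{r}-rb\Big)u'+qu .
$$
Since $q>0$, the problem $\mathcal Pw_R=3$ in $\{r<R\}$, $w_R=0$ on $\{r=R\}$, has a unique classical solution [7, Theorem 6.14]. By uniqueness it is radial.

Because $b>0$ and $br^2\to\infty$, we can fix $M>0$ so large that
$$
\mathcal P(M+r^2)\ge b(M+3r^2)-2d-4\ge3\qquad\text{everywhere}.
$$
Also $\mathcal P(R^2-r^2)\le C_R:=2d+4+R^2\max_{[0,R]}q$ for $r\le R$. The comparison principle gives
$$
\frac{3}{C_R}(R^2-r^2)\le w_R\le M+r^2\qquad(r\le R), \tag{7}
$$
and then shows that $w_R$ increases with $R$. By interior elliptic estimates, $w=\lim_{R\to\infty}w_R$ is a smooth radial solution of $\mathcal Pw=3$. By (7), $0<w\le M+r^2$.

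Now define
$$
a(r)=\int_0^1w(tr)\,dt,\qquad \chi(v)=a(|v|)\,v .
$$
The map $\chi$ is smooth, and $(ra)'=w$. The matrix $D\chi=aI+a'\,v\otimes v/|v|$ has eigenvalue $w(|v|)$ along $v$ and eigenvalue $a(|v|)$ on $v^\perp$. Both lie in $(0,M+|v|^2]$, which gives the positivity and the two bounds.

Finally, $A\chi=J(|v|)\,v$ with $J=a''+\frac{d+1}{r}a'-bw$. From $w'=ra''+2a'$ we get
$$
r^3J=r^2w'+(d-1)r^2a'-r^3bw,\qquad (r^2a')'=rw' .
$$
Since $(r^3b)'=r^2q$, it follows that $(r^3J)'=-r^2\,\mathcal Pw=-3r^2$. Integrating from $0$ gives $J=-1$. ∎

## 4. The function $F$ when $\alpha<1$ or $\beta>1$

Set
$$
F=V+\nabla V\cdot\chi+B,\qquad B=\varepsilon\tau\langle v\rangle^k,\qquad k=3+\frac6\alpha\ge9 .
$$

**Choice of $\varepsilon$ and $N$.** Let $\ell(v)=1$ if $\alpha<1$, and $\ell(v)=|v|$ if $\alpha=1$. In the second case $\beta>1$, so in both cases $\ell(v)=o(\langle v\rangle^\beta)$ as $|v|\to\infty$. Since $b|v|^2\sim\langle v\rangle^\beta$ and $k>2$, the continuous function
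$$
h(v)=\langle v\rangle^{k-2}\Big[k\big(d+k+\ell(v)-b|v|^2\big)+2\langle v\rangle^\beta\Big]
$$
is negative outside a ball. As $D\chi$ is continuous and positive definite, we can fix $\varepsilon>0$ such that
$$
D\chi(v)\ge2\varepsilon\max(h(v),0)\,I\qquad\text{for all }v. \tag{8}
$$
Since $F-E\le C\langle v\rangle^k$, we can then fix $N$ so that condition 1 of Lemma 2 holds. The constants below may depend on $\varepsilon$ and $N$.

**Size of the velocity in $\Omega$.** On $\Omega=\{F\le E+N+1\}$ we have
$$
B\le N+1+\tfrac12|v|^2+|\nabla V||\chi|. \tag{9}
$$
The right side is at most $C\langle v\rangle^3$. So $\langle v\rangle^{6/\alpha}\le C/\tau$, and hence
$$
\langle v\rangle^3\le C\langle x\rangle^{\alpha(1-\alpha)},\qquad 
|\nabla V|\langle v\rangle^3\le C\langle x\rangle^{-(1-\alpha)^2}\qquad\text{on }\Omega. \tag{10}
$$
In particular, $|x|\to\infty$ as $(x,v)\to\infty$ in $\Omega$. By the first bound, $E-F\le C\langle v\rangle^3=o(V)$ there, which proves condition 2. Moreover, far out in $\Omega$,
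$$
\langle v\rangle^3\le\langle x\rangle,\qquad|\nabla V\cdot v|\le\ell(v),\qquad B\le C\langle v\rangle^2 . \tag{11}
$$
The first inequality follows from (10). So does the second if $\alpha<1$, and for $\alpha=1$ it follows from $|\nabla V|\le1$. The third follows from (9), because $|\nabla V||\chi|\le C$ by (10).

**Dissipation.** Since $A\chi=-v$, the term $\nabla V\cdot A\chi$ cancels $LV=v\cdot\nabla V$. This leaves
$$
LF=-\nabla V\cdot D\chi\,\nabla V+v\cdot D^2V\,\chi+LB .
$$
Far out in $\Omega$, the three terms are bounded as follows.

* By (8) and $|\nabla V|^2\ge\tau/2$, the first is at most $-\varepsilon\tau h$.
* By (4) and Lemma 3, the second is at most $C\langle x\rangle^{-\alpha}\tau\langle v\rangle^4$. For large $|x|$ this is at most $bB$, because $bB\ge\varepsilon\tau\langle v\rangle^{7}$.
* By (4), (5) and (11),
$$
LB\le\varepsilon\tau\langle v\rangle^{k-2}\Big[\frac{2\langle v\rangle^3}{\langle x\rangle}+k\big(d+k-2+\ell(v)-b|v|^2\big)\Big]\le\varepsilon\tau h-2bB .
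$$

Adding these gives $LF\le-bB$. On the other hand, $\tau\le bB/\varepsilon$, and by Lemma 3 and (11),
$$
|\nabla_vF|^2\le C\tau\langle v\rangle^4+\frac{2k^2B^2}{\langle v\rangle^2}\le CB .
$$
Thus $\tau+b|\nabla_vF|^2\le C\,bB\le-C\,LF$ far out in $\Omega$. This is condition 3.

## 5. The function $F$ when $\alpha=1$ and $\beta\le1$

Here $\tau=1$, and no corrector is needed. Set
$$
F=E+\Lambda\,\nabla V\cdot v+\tfrac14\langle v\rangle^{1+\beta},\qquad\Lambda=(4d+6)^{1+2/\beta}.
$$
Uniformly in $x$, the difference $F-E$ is bounded for bounded $v$ and tends to $+\infty$ as $|v|\to\infty$. So condition 1 holds for some $N$, the velocity is bounded on $\Omega$, and condition 2 holds.

Using (4), (5), $b\le\langle v\rangle^{-1}$ and $1-|v|/\langle v\rangle\ge\frac12\langle v\rangle^{-2}$, we find
$$
LE\le d+1-\langle v\rangle^\beta,\qquad 
\tfrac14L\langle v\rangle^{1+\beta}\le\tfrac12\langle v\rangle^{\beta-1}(d+|v|)\le d+\tfrac12\langle v\rangle^\beta,
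$$
$$
L(\nabla V\cdot v)=v\cdot D^2V\,v-|\nabla V|^2-b\,\nabla V\cdot v\le\frac{\langle v\rangle^2}{\langle x\rangle}-\frac1{2\langle v\rangle^2}.
$$
By the choice of $\Lambda$, at least one of $\langle v\rangle^\beta$ and $\Lambda\langle v\rangle^{-2}$ is at least $4d+6$. Therefore
$$
LF\le2d+1-\frac12\Big(\langle v\rangle^\beta+\frac{\Lambda}{\langle v\rangle^2}\Big)+\frac{\Lambda\langle v\rangle^2}{\langle x\rangle}\le-2+\frac{\Lambda\langle v\rangle^2}{\langle x\rangle}.
$$
Hence $LF\le-1$ far out in $\Omega$. Since $\tau+b|\nabla_vF|^2$ is bounded on $\Omega$, condition 3 holds.

Sections 4 and 5 cover all the parameters, so Lemma 2 proves Theorem 1. ∎

**The constants.** Inequality (7) gives explicit upper and lower bounds for $D\chi$ on every ball, and hence an explicit $\varepsilon$ in (8). Each use of "far out" in Sections 4 and 5 only requires an explicit positive power of $\langle x\rangle$ to exceed a constant that is already determined. Once $\varphi$ is fixed, $\kappa_0$, $\mathcal K$, $c$ and $C$ can therefore be computed from the parameters.

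## 6. Convergence to equilibrium

As in [2], Theorem 1 and Harris' theorem give a steady state and a rate of convergence. We include this standard deduction for completeness. Solutions of (1) are understood as those given by the transition semigroup $P_t$ of the diffusion
$$
dx_t=v_t\,dt,\qquad dv_t=-\big(\nabla V(x_t)+b(v_t)v_t\big)\,dt+\sqrt2\,dW_t ,
$$
whose generator is $L$.

**Corollary 4.** *Let $m$ be as in Theorem 1, with $\kappa<\kappa_0$. Equation (1) has a unique stationary probability density $G$. It is positive almost everywhere and belongs to $L^1(m)$. There are $C,\lambda>0$ such that, for every $f_0\in L^1(m)$ with integral $M_0$,*
$$
\|f(t)-M_0G\|_{L^1}\le Ce^{-\lambda t^\gamma}\|f_0-M_0G\|_{L^1(m)},\qquad\gamma=\frac1{1+\sigma}=\frac{\alpha\theta}{2-\alpha}.
$$

The choice $\theta=\min(1,\beta/2)$ gives the three rates stated in [2].

We use Harris' theorem in the following form. Consider a non-explosive diffusion whose time-one chain is irreducible and has all compact sets petite. Suppose that a smooth coercive $m\ge1$ satisfies $Lm\le C\mathbf 1_{\mathcal K}-\phi(m)$ with $\mathcal K$ compact. Suppose also that $\phi$ is positive, increasing, concave and differentiable on $[1,\infty)$, with $\phi'\to0$ at infinity. Then there is an invariant probability measure $\pi$ with $\int\phi(m)\,d\pi<\infty$, and
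$$
\|P_t(z,\cdot)-\pi\|_{TV}\le\frac{C\,m(z)}{\phi(u(t))},\qquad\text{where }u'=\phi(u),\quad u(0)=1 .
$$
See [6, Proposition 3.9 and Theorems 3.10, 3.11, in the arXiv numbering]. If instead $\phi(u)=cu$, the same holds with the bound $Cm(z)e^{-\lambda t}$ [10, Theorem 6.1].

*Proof of Corollary 4.* The coefficients are smooth and $LE\le d$. So the diffusion does not explode, and $P_t$ preserves bounded continuous functions.

Apply Girsanov's theorem up to the exit times from large balls. It shows that the law of the diffusion on $[0,t]$ is equivalent to that of $dx_t=v_t\,dt$, $dv_t=\sqrt2\,dW_t$. The latter process has a nondegenerate Gaussian law at each time $t>0$, so $P_t(z,\cdot)$ is equivalent to Lebesgue measure. The time-one chain is thus a Lebesgue-irreducible Feller chain, and for such a chain all compact sets are petite [9, Proposition 6.2.8].

By (2), the drift condition holds with $\phi(u)=cu\,(\sigma+2+\ln u)^{-\sigma}$, which is increasing and concave on $[1,\infty)$. For this $\phi$, the quantity $(\sigma+2+\ln u(t))^{1+\sigma}$ has constant derivative $c(1+\sigma)$. Hence, whether $\sigma>0$ or $\sigma=0$,
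$$
\|P_t(z,\cdot)-\pi\|_{TV}\le C\,m(z)\,e^{-\lambda t^{\gamma}}. \tag{12}
$$
In particular $\pi$ is the only invariant probability measure. Since $\pi=\pi P_1$, it has a density $G$ that is positive almost everywhere. The integrability statement, applied with $\kappa_0$ in place of $\kappa$, gives $G\in L^1(m)$. Finally, integrate $P_t(z,\cdot)-\pi$ against $f_0-M_0G$, which has integral zero, and use (12). ∎
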